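# Dirac-wave maps on expanding spacetimes: global existence by one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branding and Kröncke proved that Dirac-wave maps with curvature term exist globally for small data on a class of expanding spacetimes. We give a short proof at the same regularity. In conformal time the equations form one semilinear symmetric hyperbolic system on a bounded interval, whose only unbounded coefficient is a damping term. A single contraction solves it on the whole interval. The proof also removes two hypotheses on the spacetime and needs the data to be small only on each unit ball.

## 1. Introduction

### The theorem

Let $M=\mathbb R\times\Sigma$ be a spin manifold of dimension $n=m+1\ge2$ with smooth Lorentzian metric $\tilde h=-N^2dt^2+\tilde g_t$ and spinor bundle $S$. Let $(P,G)$ be a Riemannian manifold. A *Dirac-wave map with curvature term* is a map $\phi:M\to P$ together with a section $\tilde\psi$ of $S\otimes\phi^*TP$ such that

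$$
\begin{aligned}
\Box_{\tilde h}\phi&=\tfrac12\tilde h^{\alpha\beta}R^P(\tilde\psi,i\partial_\alpha\cdot\tilde\psi)\,d\phi(\partial_\beta)-\tfrac1{12}\langle(\nabla R^P)^\sharp(\tilde\psi,\tilde\psi)\tilde\psi,\tilde\psi\rangle,\\
i\mathcal D_{\tilde h}\tilde\psi&=\tfrac13R^P(\tilde\psi,\tilde\psi)\tilde\psi .
\end{aligned}\tag{1}
$$

Here $\Box\phi=-\operatorname{tr}\nabla d\phi$ and $\mathcal D$ is the twisted Dirac operator. As in [BK], $X\cdot X\cdot=-\tilde h(X,X)$, and Clifford multiplication is symmetric for the indefinite Hermitian form $\langle\,,\rangle$ on $S$. We write the right-hand sides as $Q_1+Q_2$ and $Q_3$. Their signs and numerical factors play no role.

Fix an integer $r>m/2$. The regularity class is

$$
\phi\in C^0_tH^{r+1}\cap C^1_tH^r,\qquad \tilde\psi\in C^0_tH^r\cap C^1_tH^{r-1}.\tag{2}
$$

A *solution* is a pair satisfying (1) that has this regularity locally, in charts. In particular $\phi$, $d\phi$ and $\tilde\psi$ are continuous. Its data are $(\phi_0,\phi_1,\psi_0)=(\phi,\partial_t\phi,\tilde\psi)|_{t=0}$.

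Given a smooth function $s(t)>0$, put

$$
\Omega=Ns,\qquad h=\Omega^{-2}\tilde h=-s^{-2}dt^2+g_t,\qquad \nu=s\partial_t,\qquad \psi=\Omega^{(n-1)/2}\tilde\psi .
$$

Let $W=\nabla\nu$ be the shape operator of the slices with respect to $h$, and let $D$ be the covariant derivative of the slices. We assume the following.

- **(H1)** $s$ is nondecreasing and $T:=\int_0^\infty s^{-1}dt<\infty$.
- **(H2)** On $\{t\ge0\}$ we have $\inf N>0$, and $N$, $\nu N$, $W$, $R^{g_t}$ and each of their $D$-derivatives are bounded with respect to $g_t$.
- **(H3)** $g_0$ is complete and satisfies a Sobolev inequality $\|f\|_{L^p}\le C\|f\|_{W^{1,q}}$ for some $p>q\ge1$.
- **(H4)** $P$ has bounded geometry: its injectivity radius is positive and every $\nabla^kR^P$ is bounded.

Put $U=(\nu\phi,D\phi,\psi)$. Let $\mathbf D$ be $D$ coupled to the connection of $\phi^*TP$, and let
$$\|U\|_{\mathcal H^r(B)}^2=\sum_{k\le r}\int_B|\mathbf D^kU|^2\,dV_{g_t}.$$
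Balls $B(x,R)$ and the distance $d$ on $\Sigma$ refer to $g_0$.

**Theorem.** *Assume (H1)–(H4). There are $\varepsilon,C>0$ with the following properties.*

**(a)** *Suppose that, in normal coordinates at some $o\in P$,*
$$\delta:=\|\phi_0\|_{H^{r+1}(\tilde g_0)}+\|\phi_1\|_{H^r(\tilde g_0)}+\|\psi_0\|_{H^r(\tilde g_0)}<\varepsilon .$$
*Then there is a unique solution on $[0,\infty)\times\Sigma$ with these data. It stays in the chart, satisfies (2) on $[0,\infty)$, and obeys*
$$\|\phi(t)\|_{H^{r+1}(g_t)}+\|U(t)\|_{H^r(g_t)}\le C\delta .$$

**(b)** *Suppose only that the data lie in $H^{r+1}_{\rm loc}\times H^r_{\rm loc}\times H^r_{\rm loc}$ and that $\sup_x\|U(0)\|_{\mathcal H^r(B(x,1))}<\varepsilon$. Then there is again a unique solution on $[0,\infty)\times\Sigma$. If $\|U(0)\|_{\mathcal H^r(\Sigma)}<\infty$, then (2) holds on $[0,\infty)$ and*
$$\|U(t)\|_{\mathcal H^r(\Sigma)}+\|\operatorname{dist}(\phi(t),\phi_0)\|_{L^2(g_t)}\le C\|U(0)\|_{\mathcal H^r(\Sigma)} .$$

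In (b), the norms in (2) are taken chart by chart. We cover $\Sigma$ by balls $B(x_i,1)$ with bounded overlap, use normal coordinates at $\phi_0(x_i)$ over the $i$th ball, and take the $\ell^2$ sum.

### Previous results

Choquet-Bruhat [CB] proved small-data global existence for wave maps on Robertson–Walker spacetimes satisfying (H1), with $m\le3$. Costa, Franzen and Oliver [CFO] later treated a wider class of semilinear wave systems on such spacetimes with nearly flat slices.

For (1), the best result I know, and the only proof, is Theorem 1.1 of Branding and Kröncke [BK]. They assume (H1), (H4), complete slices with a uniform Sobolev constant, and the bounds on $N$, $\nu N$ and $W$ in (H2). They also assume

$$h\text{ has bounded geometry},\qquad s|W|\le C.\tag{$*$}$$

By the Gauss equation, their hypotheses imply (H1)–(H4). They obtain (2) for small data.

Their norm of $\phi_0$ can be read as a norm in a chart, which is case (a). It can also be read as the covariant $H^r$ norm of $d\phi_0$, which is what enters their energy. Case (b) covers that reading, with or without a zeroth-order term. So our theorem contains theirs under either reading.

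The proof in [BK] squares the Dirac equation and commutes derivatives through two wave operators whose connections depend on $\phi$. It estimates two families of $s$-weighted energies term by term, and concludes with local existence, a continuation criterion and a bootstrap.

### What is new

The proof below replaces those steps by one linear estimate on a fixed bundle, one Lipschitz estimate and Banach's fixed point theorem. The only existence theorem for PDEs that it quotes concerns linear equations with smooth coefficients and data. No result of [BK] is used.

The statement is also stronger. Both conditions $(*)$, which [BK, Remark 1.4] attributes to the spinors, are removed, and smallness is required only on unit balls. Deleting the spinor from the proof gives the wave map theorem [BK, Theorem 1.3], with no spin assumption.

The techniques are classical. Conformal reduction to a finite time interval is used in [CC], and it is combined with symmetric hyperbolic systems for Dirac–Maxwell fields in [GM]. The spinor connection (4) is the usual hypersurface connection [BGM]. The use of bounded domains of dependence in Section 5 follows an idea of Ringström [R].

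## 2. The background

### Conformal time

Use $\tau=\int_0^ts^{-1}\in[0,T)$ as the time coordinate. Then $h=-d\tau^2+g_\tau$, $\nu=\partial_\tau$, $W\nu=0$ and $\partial_\tau g=2g(W\cdot,\cdot)$. Since $W$ is bounded and $T<\infty$, there is $c\ge 1$ with

$$c^{-2}g_0\le g_\tau\le c^2g_0 .\tag{3}$$

We write $e_1,\dots,e_m$ for a local orthonormal frame of a slice and sum over repeated indices.

### A connection for which $\nu$ is parallel

Define

$$\hat\nabla_XY=\nabla_XY-h(WX,Y)\nu+h(\nu,Y)WX,\qquad \hat\nabla_X\psi=\nabla_X\psi+\tfrac12\nu\cdot WX\cdot\psi .\tag{4}$$

The first is a metric connection with $\hat\nabla\nu=0$, and the second is its spin lift. Hence Clifford multiplication and the positive definite product $(\psi,\xi)=\operatorname{Re}\langle\psi,\nu\cdot\xi\rangle$ are parallel. The spatial part of $\hat\nabla$ is $D$, and we write $D_\tau=\hat\nabla_\nu$.

Call a smooth section *tame* if it and each of its $D$-derivatives are bounded on $[0,T)\times\Sigma$. The curvature $\hat R$ of $\hat\nabla$ is tame. Indeed, for spatial vectors $\hat R(X,Y)Z=R^{g_\tau}(X,Y)Z$, and the Codazzi equation gives

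$$g(\hat R(\nu,X)Y,Z)=g((D_YW)X,Z)-g((D_ZW)X,Y).$$

The curvature on spinors and tensors is obtained from this through a fixed representation.

### Quoted facts

**(F1)** A Riemannian manifold of bounded geometry and dimension $m$ has the following properties ([E], [S, Appendix 1], [A, Chapter 2]).

- On normal coordinate balls of some fixed radius, the metric, its inverse and each of their derivatives are bounded independently of the centre.
- $W^{1,q}\subset L^p$ whenever $1\le q\le p\le\infty$ and $1/q-1/p<1/m$.
- Each ball $B(x,R)$ has a smooth cutoff, equal to $1$ on it and supported in $B(x,R+1)$, with derivative bounds independent of $x$ and $R$. In particular, compactly supported smooth sections are dense in $H^k$.
- For a maximal $1$-separated set $\{x_i\}$, the balls $B(x_i,1)$ cover. For each $R$, the balls $B(x_i,R)$ have bounded overlap and bounded volume.

**(F2)** A complete manifold with bounded curvature, whose unit balls have volume bounded below, has positive injectivity radius [CGT, §4].

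**(F3)** A smooth linear symmetric hyperbolic system on a globally hyperbolic manifold has a unique smooth solution for any smooth source and any smooth data on a smooth spacelike Cauchy hypersurface. Supports propagate at most at the speed of light [B, §5]. Here *symmetric hyperbolic* means that the principal symbol is symmetric, and positive definite on future timelike covectors.

The slices have bounded geometry. To see this, insert $f=(2-d(x,\cdot))_+$ in (H3). With Bishop–Gromov comparison this gives
$$|B(x,1)|^{1/p}\le C|B(x,2)|^{1/q}\le C'|B(x,1)|^{1/q}.$$
So $|B(x,1)|$ is bounded below, and (F2) applies to $g_0$. By (3), the same argument applies to every $g_\tau$, and the embeddings $W^{1,q}\subset L^p$ are uniform in $\tau$.

**Lemma 1.** *Let $z,z_1,\dots,z_l$ be sections of bundles with metric connections over a slice. If $j_1+\dots+j_l\le r$, then*
$$\|z\|_{L^\infty}\le C\|z\|_{H^r},\qquad \big\||D^{j_1}z_1|\cdots|D^{j_l}z_l|\big\|_{L^2}\le C_l\prod_{a=1}^l\|z_a\|_{H^r}.$$
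*The constants depend neither on the slice nor on the connections.*

*Proof.* Put $p_j=2r/j$, so that $1/p_{j+1}-1/p_j=1/(2r)<1/m$. Kato's inequality $|d|z||\le|Dz|$ and (F1) give
$$\|z\|_{L^{p_j}}\le C(\|z\|_{L^{p_{j+1}}}+\|Dz\|_{L^{p_{j+1}}}).$$
Apply this to $D^jz$ and iterate until $p_r=2$ is reached. This yields $\|D^jz\|_{L^p}\le C\|z\|_{H^r}$ for $p=p_j$, and hence for $2\le p\le p_j$. Since $\sum_a1/p_{j_a}\le1/2$, Hölder's inequality finishes the proof. ∎

## 3. The first-order system

With the usual identification of spinor bundles, the conformal transformation laws are

$$\Omega^2\Box_{\tilde h}\phi=\Box_h\phi-(n-2)\,d\phi(\operatorname{grad}_h\log\Omega),\qquad \mathcal D_{\tilde h}\tilde\psi=\Omega^{-(n+1)/2}\mathcal D_h\psi .$$

Each spinor in $Q_1,Q_2,Q_3$ contributes a factor $\Omega^{(1-n)/2}$, and $d\phi$ contributes $\Omega^{-1}$. So, with $\omega=\Omega^{2-n}$ and the $Q_i$ now formed from $h$ and $\psi$, system (1) is equivalent to

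$$\Box_h\phi=(n-2)\,d\phi(\operatorname{grad}_h\log\Omega)+\omega Q_1+\omega^2Q_2,\qquad i\mathcal D_h\psi=\omega Q_3 .\tag{5}$$

The function $\omega$ is tame because $s\ge s(0)$ and $n\ge2$.

On a bounded $t$-interval, $\log\Omega$, $\nu\log\Omega$ and $W$ are bounded with all spatial derivatives. The spatial Sobolev norms defined by $\tilde h$, by $h$ and by $D$ are therefore equivalent there. It suffices to prove (2) for $(\phi,\psi)$ on $[0,T)$, using $D$.

Take normal coordinates at $o\in P$, with values in $V=\mathbb R^{\dim P}$. By (F1) there is $\rho>0$ such that the components of $R^P$, $(\nabla R^P)^\sharp$ and the Christoffel symbols $\Gamma$ extend from the ball of radius $\rho$ to functions in $C_b^\infty(V)$. Both $\rho$ and the bounds are independent of $o$.

Let $y$ be the coordinate expression of $\phi$. Put
$$v=\partial_\tau y,\quad w=Dy,\quad w_j=w(e_j),\quad \kappa=(n-2)\log N,\quad b(\tau)=(n-2)\partial_\tau\log s\ge0 .$$
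By (4) and $e_j\cdot We_j\cdot=-\operatorname{tr}W$, the untwisted Dirac operator satisfies
$$-\nu\cdot(-\nu\cdot\nabla_\nu+e_j\cdot\nabla_{e_j})=D_\tau-\nu\cdot e_j\cdot D_{e_j}+\tfrac12\operatorname{tr}W .$$
The scalar wave operator is $\partial_\tau^2+(\operatorname{tr}W)\partial_\tau-\operatorname{div}D$. Hence, where $|y|<\rho$, system (5) becomes

$$
\begin{aligned}
D_\tau y&=v,\\
D_\tau v-\operatorname{div}w+bv&=-(\operatorname{tr}W+\nu\kappa)v+(e_j\kappa)w_j-\Gamma(v,v)+\Gamma(w_j,w_j)+\omega Q_1+\omega^2Q_2,\\
D_\tau w-Dv&=-w\circ W,\\
D_\tau\psi-\nu\cdot e_j\cdot D_{e_j}\psi&=-\tfrac12(\operatorname{tr}W)\psi-\Gamma(v,\psi)+\nu\cdot e_j\cdot\Gamma(w_j,\psi)+i\omega\,\nu\cdot Q_3 .
\end{aligned}\tag{6}
$$

Here $\Gamma$ and the curvature components are evaluated at $y$, and $d\phi=v\,d\tau+w$ in $Q_1$.

Now regard $u=(y,v,w,\psi)$ as an arbitrary section of the fixed bundle $E=(\mathbb R\oplus\mathbb R\oplus T^*\Sigma\oplus S)\otimes V$. The first and third equations imply
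$$D_\tau(w-Dy)=-(w-Dy)\circ W .$$
Thus $w=Dy$ holds for all time if it holds initially. A solution of (6) with this property and with $|y|<\rho$ solves (5).

We abbreviate (6) as

$$Lu:=D_\tau u-A(e_j)D_{e_j}u+b\,\Pi u=F(u),\tag{7}$$

where $A(X)u=(0,\,w(X),\,X^\flat\otimes v,\,\nu\cdot X\cdot\psi)$ and $\Pi u=(0,v,0,0)$. Only three properties of this system will be used.

1. $A$ is parallel, $A(X)$ is symmetric, and $|A(X)|\le|X|$. On spinors this follows from $(\psi,\nu\cdot X\cdot\xi)=\operatorname{Re}\langle\psi,X\cdot\xi\rangle$ and $(\nu\cdot X\cdot)^2=|X|^2$.
2. $\Pi$ is a parallel orthogonal projection, and $b\ge0$ depends only on $\tau$. No upper bound for $b$ is needed.
3. $F(u)$ is a finite sum of terms $f(y)\,a(u,\dots,u)$, where $f\in C_b^\infty(V)$ and $a$ is a tame real-multilinear bundle map with at least one argument.

## 4. Global existence in a chart

Let $L$ act also on sections $z$ of $(T^*\Sigma)^{\otimes k}\otimes E$. Put $J=(A(e_j)z,z)\,e_j$. Properties 1 and 2 give $|J|\le|z|^2$ and

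$$\partial_\tau|z|^2-\operatorname{div}J=2(Lz,z)-2b|\Pi z|^2\le2|Lz||z| .\tag{8}$$

Since $b\Pi$ commutes with $D$, the definition of curvature gives

$$([L,D]z)(X)=\hat R(\nu,X)z-D_{WX}z-A(e_j)\hat R(e_j,X)z .\tag{9}$$

The coefficients on the right are tame. By induction,
$$|LD^kz-D^kLz|\le C_k\sum_{j\le k}|D^jz| .$$

Write $\|\cdot\|_{k,\tau}$ for the $H^k$ norm on the slice at time $\tau$. Let $z$ be smooth with spatially compact support. Apply (8) to $z,Dz,\dots,D^kz$ and integrate, using $\partial_\tau dV=(\operatorname{tr}W)\,dV$. This gives

$$\frac d{d\tau}\|z\|_{k,\tau}^2\le C_k\|z\|_{k,\tau}^2+2\|z\|_{k,\tau}\|Lz\|_{k,\tau}.\tag{10}$$

Identify the bundles over different slices by parallel transport along the $\tau$-lines, so that $D_\tau=\partial_\tau$. If $D_\tau z=0$, the same computation with $A=0$ and $b=0$ gives $\big|\frac d{d\tau}\|z\|^2_{k,\tau}\big|\le C_k\|z\|^2_{k,\tau}$. Since $T<\infty$, the norms $\|\cdot\|_{k,\tau}$ are uniformly equivalent. We may therefore work in the single space $H^k$ with norm $\|\cdot\|_k=\|\cdot\|_{k,0}$.

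By density of $C_c^\infty$, any family of spatial differential operators with smooth coefficients that is uniformly bounded between these spaces is strongly continuous in $\tau$.

**Lemma 2.** *There is $K\ge1$ with the following property. For $u_0\in H^r$ and $f\in C([0,T),H^r)$, the problem $Lu=f$, $u(0)=u_0$ has a solution $u\in C([0,T),H^r)\cap C^1([0,T),H^{r-1})$, depending linearly on $(u_0,f)$, with*
$$\|u(\tau)\|_r\le K\Big(\|u_0\|_r+\int_0^\tau\|f(\sigma)\|_r\,d\sigma\Big).$$

*Proof.* By (3), causal curves in $[0,T)\times\Sigma$ have $g_0$-speed at most $c$. Since $g_0$ is complete, this region lies in the Cauchy development of $\{0\}\times\Sigma$, which is globally hyperbolic.

The symbol of $L$ at $\alpha\,d\tau+X^\flat$ is $\alpha-A(X)$, which is positive definite for $\alpha>|X|$. For smooth compactly supported $u_0$ and $f$, (F3) therefore gives a smooth solution with spatially compact support. The estimate follows from (10), Gronwall's inequality and $T<\infty$.

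For general $(u_0,f)$, approximate in $H^r\times C([0,T'],H^r)$ for each $T'<T$. By the estimate, the solutions converge in $C([0,T'],H^r)$ to a limit independent of the approximation. The equation gives $u\in C^1H^{r-1}$. ∎

**Lemma 3.** *We have $F(0)=0$. There is $\Lambda>0$, independent of $\tau$ and $o$, such that*
$$\|F(u)-F(u')\|_r\le\Lambda\|u-u'\|_r\qquad\text{whenever }\|u\|_r,\|u'\|_r\le1 .$$

*Proof.* Put $z=u-u'$ and $u_\theta=u'+\theta z$, so that $F(u)-F(u')=\int_0^1F'(u_\theta)z\,d\theta$. By property 3 and the chain rule, the derivatives of the integrand of order at most $r$ are bounded by finite sums of terms
$$C\,|D^{j_0}z|\,|D^{j_1}u_\theta|\cdots|D^{j_l}u_\theta|,\qquad l\ge0,\quad j_0+\dots+j_l\le r .$$
Apply Lemma 1. ∎

By density, $F$ is then jointly continuous in $(\tau,u)$ on this ball, with values in $H^r$.

**Proof of existence in (a).** The initial value
$$u_0=(\phi_0,\ s(0)\phi_1,\ D\phi_0,\ \Omega^{(n-1)/2}\psi_0)$$
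satisfies $\|u_0\|_r\le C\delta$. Put $\lambda=2K\Lambda$ and $\|u\|_*=\sup_{\tau<T}e^{-\lambda\tau}\|u(\tau)\|_r$. Consider the complete metric space
$$\mathcal X=\{u\in C([0,T),H^r):\ \|u\|_*\le2K\|u_0\|_r\}.$$
Choose $\varepsilon$ so small that $2Ke^{\lambda T}\|u_0\|_r\le1$. Then every $u\in\mathcal X$ takes values in the unit ball of $H^r$.

Let $\Phi(u)$ be the solution of $L\Phi(u)=F(u)$ with initial value $u_0$ given by Lemma 2. By Lemmas 2 and 3,
$$\|\Phi(0)\|_*\le K\|u_0\|_r,\qquad \|\Phi(u)-\Phi(u')\|_*\le\frac{K\Lambda}{\lambda}\|u-u'\|_*=\tfrac12\|u-u'\|_* .$$
So $\Phi$ is a contraction of $\mathcal X$ into itself. Its fixed point $u\in C^0H^r\cap C^1H^{r-1}$ solves (7) on all of $[0,T)$, and $\sup_\tau\|u(\tau)\|_r\le C\delta$.

For small $\varepsilon$, Lemma 1 gives $|y|<\rho$. By Section 3, $w=Dy$ and $(y,\psi)$ solves (5). Since $Dy=w$ and $\partial_\tau y=v$ lie in $C^0H^r$, we have $y\in C^0H^{r+1}\cap C^1H^r$. This proves (2) and the stated bound for $\tau\in[0,T)$, that is, for all $t\ge0$. ∎

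## 5. Uniqueness and general data

Define the compact backward cone
$$\mathcal C(\tau_1,x)=\{(\tau,x'):\ \tau\ge0,\ d(x,x')\le c(\tau_1-\tau)\}.$$

**Lemma 4.** *If two solutions exist up to time $\tau_1$ and their data agree near the base of $\mathcal C(\tau_1,x)$, then they agree on $\mathcal C(\tau_1,x)$.*

*Proof.* Let $\tau_*$ be the largest time up to which the two continuous pairs $(\phi,U)$ agree on the cone. Suppose $\tau_*<\tau_1$. Take any point $(\tau_2,x_2)$ of the cone with $\tau_2>\tau_*$, and put
$$\mathcal C'=\mathcal C(\tau_2,x_2)\cap\{\tau\ge\tau_*\}\subset\mathcal C(\tau_1,x).$$
By uniform continuity, if $\tau_2-\tau_*$ is below a threshold independent of $x_2$, both maps send $\mathcal C'$ into the ball of radius $\rho$ about $\phi(\tau_*,x_2)$.

In that chart both solutions satisfy (7) and are bounded on $\mathcal C'$. Their difference $z$ therefore obeys $|Lz|\le C|z|$ on $\mathcal C'$, and it vanishes on the base of $\mathcal C'$. Since $z\in C^0H^1\cap C^1L^2$ locally, (8) holds almost everywhere.

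By (3), the Lipschitz function $\eta=(c(\tau_2-\tau)-d(x_2,\cdot))_+$ satisfies $\partial_\tau\eta+|D\eta|\le0$ almost everywhere. Multiply (8) by $\eta$, integrate by parts and use $|J|\le|z|^2$. This gives
$$\frac d{d\tau}\int\eta|z|^2\,dV\le C\int\eta|z|^2\,dV\qquad(\tau_*\le\tau\le\tau_2).$$
Hence $z=0$ on $\mathcal C'$, including its vertex by continuity. The solutions thus agree on the cone beyond time $\tau_*$, a contradiction. ∎

This proves uniqueness in both parts of the theorem and completes (a).

**Proof of (b).** We cut off the data, apply (a), and glue.

*Comparison of derivatives.* In a chart of radius $\rho$ we have $\mathbf D=D+\Gamma(w,\cdot)$ and $D(f(y))=f'(y)w$, where $w$ is a component of $U$. By induction, $D^kU$ is a sum of contractions of terms $f(y)\,\mathbf D^{j_1}U\otimes\dots\otimes\mathbf D^{j_l}U$, with $f\in C_b^\infty$, $1\le l\le k+1$ and $\sum j_a\le k$. Hence

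$$|D^kU|\le C\sum_{l=1}^{k+1}\ \sum_{j_1+\dots+j_l\le k}|\mathbf D^{j_1}U|\cdots|\mathbf D^{j_l}U| .\tag{11}$$

The same induction proves (11) with $D$ and $\mathbf D$ interchanged.

*Cutting off.* Let $\{x_i\}$ be as in (F1), and put
$$\ell=cT+1,\qquad \varepsilon_i=\|U(0)\|_{\mathcal H^r(B(x_i,\ell+2))}.$$
By (F1),
$$\varepsilon_i\le C\varepsilon,\qquad \sum_i\varepsilon_i^2\le C\|U(0)\|^2_{\mathcal H^r(\Sigma)}.\tag{12}$$

Multiply $U(0)$ by the cutoff of $B_i=B(x_i,\ell+1)$ and apply Lemma 1 with the connection $\mathbf D$. Its coefficients are continuous, which suffices for Kato's inequality. We get $|D\phi_0|\le C\varepsilon_i$ on $B_i$.

For small $\varepsilon$, the set $\phi_0(B_i)$ therefore lies in the normal chart at $\phi_0(x_i)$, with $|y|\le C\varepsilon_i<\rho$. Now (11), Lemma 1 and the bound on the volume of $B_i$ give, in this chart,
$$\|\phi_0\|_{H^{r+1}(B_i)}+\|\phi_1\|_{H^r(B_i)}+\|\psi_0\|_{H^r(B_i)}\le C\varepsilon_i .$$

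Let $\chi_i$ be the cutoff of $B(x_i,\ell)$. After decreasing $\varepsilon$, part (a) applies to the data $(\chi_i\phi_0,\chi_i\phi_1,\chi_i\psi_0)$. It gives a global solution $u_i$ with $\sup_\tau\|u_i(\tau)\|_r\le C\varepsilon_i$.

*Gluing.* If $x\in B(x_i,1)$ and $\tau<T$, the base of $\mathcal C(\tau,x)$ lies in $B(x_i,\ell)$, where the data were not changed. By Lemma 4, the restrictions of these solutions to the cylinders $[0,T)\times B(x_i,1)$ agree on overlaps. They define a global solution with the given data.

*Global bounds.* Suppose $\|U(0)\|_{\mathcal H^r(\Sigma)}<\infty$. The interchanged form of (11) and Lemma 1, applied to $u_i$, give
$$\|U(\tau)\|_{\mathcal H^r(B(x_i,1))}\le C\varepsilon_i .$$
Summing the squares and using (12) bounds $\|U(\tau)\|_{\mathcal H^r(\Sigma)}$. The bound on the distance follows from $\operatorname{dist}(\phi(\tau),\phi_0)\le\int_0^\tau|\nu\phi|$ and $T<\infty$.

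Finally, the $i$th solution satisfies (2), with
$$\|y_i\|_{r+1}+\|u_i\|_r\le C\varepsilon_i,\qquad \|\partial_\tau u_i\|_{r-1}\le C(1+b(\tau))\,\varepsilon_i .$$
The function $b$ is locally bounded on $[0,T)$ and $\sum_i\varepsilon_i^2<\infty$. Dominated convergence therefore gives (2) for the $\ell^2$ sum of the local norms. ∎

## References

[A] T. Aubin, *Some Nonlinear Problems in Riemannian Geometry*, Springer, 1998.

[B] C. Bär, Green-hyperbolic operators on globally hyperbolic spacetimes, *Comm. Math. Phys.* 333 (2015), 1585–1615.

[BGM] C. Bär, P. Gauduchon, A. Moroianu, Generalized cylinders in semi-Riemannian and spin geometry, *Math. Z.* 249 (2005), 545–580.

[BK] V. Branding, K. Kröncke, Global existence of Dirac-wave maps with curvature term on expanding spacetimes, *Calc. Var. Partial Differential Equations* 57 (2018). Statements and numbering refer to arXiv:1709.06520.

[CB] Y. Choquet-Bruhat, Global wave maps on Robertson–Walker spacetimes, *Nonlinear Dynam.* 22 (2000), 39–47.

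[CC] Y. Choquet-Bruhat, D. Christodoulou, Existence of global solutions of the Yang–Mills, Higgs and spinor field equations in 3+1 dimensions, *Ann. Sci. École Norm. Sup.* 14 (1981), 481–506.

[CFO] J. L. Costa, A. T. Franzen, J. Oliver, Semilinear wave equations on accelerated expanding FLRW spacetimes, *Ann. Henri Poincaré* 24 (2023), 3185–3207.

[CGT] J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, *J. Differential Geom.* 17 (1982), 15–53.

[E] J. Eichhorn, The boundedness of connection coefficients and their derivatives, *Math. Nachr.* 152 (1991), 145–158.

[GM] N. Ginoux, O. Müller, Global solvability of massless Dirac–Maxwell systems, arXiv:1407.1177.

[R] H. Ringström, Future stability of the Einstein-non-linear scalar field system, *Invent. Math.* 173 (2008), 123–208.

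[S] M. A. Shubin, Spectral theory of elliptic operators on non-compact manifolds, *Astérisque* 207 (1992), 35–108.
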